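\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The typical maximizing measure for countable Markov shifts}
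\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Contreras, a typical H\"older potential on a sub-shift of finite type is maximized by a single periodic orbit. We extend this theorem to every transitive countable Markov shift, where maximizing measures need not exist. For a class of metrics in which the large symbols accumulate at one point, we show that an open and dense set of Lipschitz potentials has a unique maximizer in the closure of the space of invariant measures, and that this maximizer has finite support. It is a periodic measure, the zero measure, or a limit of periodic measures that fails to be countably additive. In particular, typical finite optimization holds for the Gauss map in every H\"older class. The proof is an exchange argument in the compactification given by convergence on cylinders. We also show that for the standard metric the typical bounded H\"older potential always has a periodic maximizing measure.
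\end{abstract}

\maketitle

\section{Introduction}

In the 1990s Hunt and Ott \cite{ho} observed numerically that the largest time average of an observable along a chaotic system is usually attained on a periodic orbit. Yuan and Hunt \cite{yh} turned this observation into a conjecture, which Contreras \cite{co} proved for Lipschitz potentials over expanding maps of compact spaces. The result has since been extended to further uniformly hyperbolic systems \cite{hlmxz} and to many non-Markov sub-shifts on a finite alphabet \cite{hjxz}. It also has a probabilistic counterpart \cite{hkl}, and it is known to fail for some beta-shifts \cite{hjxz2}. We use the following terminology.

\begin{definition}
Let $\M(\Sigma,\sigma)$ be the set of invariant probability measures of a dynamical system, and for a potential $\phi$ let
\[
\beta(\phi)=\sup\Big\{\int\phi\,d\mu:\mu\in\M(\Sigma,\sigma)\Big\}.
\]
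A measure is \emph{maximizing} if it gives $\phi$ the integral $\beta(\phi)$. A property is \emph{typical} in a Banach space of potentials if it holds on an open and dense set.
\end{definition}

This article is about systems with infinitely many branches, for which the supremum need not be attained. For countable Markov shifts the classical results impose a condition on the potential, such as an oscillation condition \cite{jmu} or coercivity \cite{bf}, that confines maximizing measures to a finite alphabet. No such condition is available for a general H\"older function over the Gauss map $G(x)=1/x \bmod 1$.

That case was studied by Huang, Jenkinson and Li \cite{hjl}. They showed that the closure of the set of $G$-invariant measures contains non-invariant measures carried by finitely many rationals, and that these can be robustly maximizing. Thus periodic optimization is not typical. They proved that finitely supported maximizers are typical within two classes of potentials, the essentially compact ones and the rationally maximized ones. Whether they are typical in the whole H\"older space is the \emph{typical finite optimization} problem, which to our knowledge has remained open. The obstacle is the class of potentials whose maximizing measures use unbounded digits. (We quote \cite{hjl} from memory, and use none of its results.)

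Our approach starts from the work of Iommi and Velozo \cite{iv}, who compactified the invariant measures of a countable Markov shift by means of convergence on cylinders. They found that a limit can degenerate in two ways. It can lose mass, and it can fail to be countably additive. The second phenomenon is absent exactly when the shift has the \emph{$\F$-property}: for each symbol and each $n$, finitely many admissible words of length $n$ begin and end with that symbol. We keep the degenerate limits and use them as competitors in the optimization problem.

We work with \emph{cusp metrics} on $\Sigma$ (Definition \ref{def:cusp}). For such a metric the inverse branches of the shift are contractions, and the cylinders $[a]$ shrink to a single point $*$ as $a\to\infty$. The completion $X$ of $\Sigma$ is compact, and we write $\Mb$ for the weak* closure of $\M(\Sigma,\sigma)$ among the probability measures on $X$. Every transitive countable Markov shift has a cusp metric for which this is the closure under convergence on cylinders (Remark \ref{rem:cyl}). A periodic sequence $p$ of symbols in $\N\cup\{\infty\}$ that is a limit of points of $\Sigma$ defines a finitely supported measure $\mu_p\in\Mb$. Our main result is the following.

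\begin{theorem}\label{thm:main}
Let $(\Sigma,\sigma)$ be a transitive countable Markov shift with a cusp metric, and let $X$ be its completion. There is an open and dense set of potentials $\phi\in\Lip(X)$ with exactly one maximizing measure in $\Mb$. This measure is of the form $\mu_p$, and it is locally constant as a function of $\phi$.
\end{theorem}

There is no assumption on the entropy, on local compactness, or on the size of the images of cylinders. Applied to the Gauss map, the theorem solves the problem above. Write $[a_1,\dots,a_n]$ for the finite continued fraction $1/(a_1+1/(a_2+\cdots+1/a_n))$.

\begin{corollary}\label{cor:gauss}
Let $0<\alpha\le1$. A typical $\phi\in C^{0,\alpha}([0,1])$ has exactly one maximizing measure in the weak* closure of the $G$-invariant probability measures. It is either equidistributed on the periodic orbit of a quadratic irrational, or equal to
\[
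\frac1{n+1}\Big(\delta_0+\sum_{k=1}^n\delta_{[a_k,\dots,a_n]}\Big)
\]
for some $n\ge0$ and $a_1,\dots,a_n\in\N$.
\end{corollary}

Under the $\F$-property only two behaviours remain.

\begin{corollary}\label{cor:F}
In the setting of Theorem \ref{thm:main}, suppose that $(\Sigma,\sigma)$ has the $\F$-property. For a typical $\phi\in\Lip(X)$ one of the following holds.
\begin{enumerate}
\item There is a unique maximizing measure in $\M(\Sigma,\sigma)$, and it is periodic.
\item Every sequence in $\M(\Sigma,\sigma)$ with $\int\phi\,d\mu_n\to\beta(\phi)$ converges on cylinders to the zero measure.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{thm:main} has three steps. (1) A point in the support of a maximizing measure cannot be improved by changing finitely many symbols, even when the symbol $\infty$ is allowed. (2) Outside a meagre set of potentials, this is incompatible with having arbitrarily large finite symbols in the support, unless some $\mu_p$ is already maximizing. (3) Baire's theorem then reduces the problem to a finite alphabet, where Contreras' theorem applies.

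Step (2) is the new one. It needs neither a sub-action nor a quantitative closing lemma. Step (1) adapts the standard relation between maximizing measures and ground states (see for instance \cite{gt}). Step (3) follows the method of countable maximizable families of Huang, Jenkinson, Xu and Zhang \cite{hjxz}. As in \cite{yh,co}, our perturbations are much smaller in the supremum norm than in the Lipschitz norm.

The degenerate limits cannot be removed from Theorem \ref{thm:main}, see Example \ref{ex:star}. They do disappear when the metric keeps different symbols far apart. For $0<\theta<1$ let $d_\theta(x,y)=\theta^{\min\{n:x_n\ne y_n\}}$, and let $V_\theta$ be the Banach space of bounded $d_\theta$-Lipschitz functions on $\Sigma$.

\begin{theorem}\label{thm:std}
Let $(\Sigma,\sigma)$ be a transitive countable Markov shift. Let $\psi:\Sigma\to\R$ be bounded above, and suppose that for some $K$ we have $|\psi(x)-\psi(y)|\le Kd_\theta(x,y)$ whenever $x_0=y_0$. For a typical $g\in V_\theta$ the potential $\psi+g$ has a unique maximizing measure in $\M(\Sigma,\sigma)$, and this measure is periodic.
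\end{theorem}

With $\psi=0$, this says that the statement of Contreras' theorem holds unchanged on every transitive countable Markov shift.

\section{Countable Markov shifts}

We begin by fixing notation and describing the metrics that we use. Given a matrix $B$ of zeros and ones indexed by $\N$, let
\[
\Sigma=\{x=(x_0,x_1,\dots): x_n\in\N,\ B(x_n,x_{n+1})=1\text{ for all }n\ge0\},
\]
and let $\sigma$ be the left shift. A word is \emph{admissible} if it occurs in a point of $\Sigma$. Words are concatenated by juxtaposition, $|w|$ is the length of $w$, and $[w]$ is the cylinder of points that begin with $w$. We write $S_n\phi=\sum_{k=0}^{n-1}\phi\circ\sigma^k$.

We always assume that $\Sigma$ is \emph{transitive}: any two symbols are the first and last letters of an admissible word of length at least two. A finite set $F\subset\N$ is \emph{connected} if the same is true for symbols of $F$ and words written in $F$. Every finite set lies in a connected one. For connected $F$ let $\Sigma_F$ be the compact set of points with all symbols in $F$, and let $\beta_F(\phi)$ be the largest integral of $\phi$ against an invariant probability measure on $\Sigma_F$.

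\begin{definition}\label{def:cusp}
A bounded metric $d$ on $\Sigma$, with completion $X$, is a \emph{cusp metric} if there are a point $*\in X$ and constants $C>0$ and $0<c_a\le\rho_a\le\lambda<1$, for $a\in\N$, such that
\begin{enumerate}
\item $c_a\,d(x,y)\le d(ax,ay)\le\rho_a\,d(x,y)$ whenever $ax,ay\in\Sigma$;
\item $r_a:=\sup_{x\in[a]}d(x,*)$ tends to zero as $a\to\infty$;
\item $\rho_a\le C\,d(x,*)$ for every $x\in[a]$.
\end{enumerate}
\end{definition}

Conditions (b) and (c) imply that $\rho_a\to0$. We denote by $D$ the diameter of $X$, and give $\Lip(X)$ the norm $\|\phi\|=\sup|\phi|+\Lip(\phi)$. If $d$ is a cusp metric then so is $d^\alpha$ for $0<\alpha\le1$, so H\"older potentials need no separate treatment.

\begin{example}\label{ex:ultra}
Let $\Sigma$ be arbitrary, and choose $\rho_a\in(0,1)$ with $\rho_a\to0$. If $x$ and $y$ first differ at position $n$, put
\[
d(x,y)=\rho_{x_0}\cdots\rho_{x_{n-1}}\max\{\rho_{x_n},\rho_{y_n}\}.
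\]
This is an ultrametric with $d(ax,ay)=\rho_ad(x,y)$. The cylinders $[a]$ converge to a point $*$ of the completion, and $d(ax,*)=\rho_a$. Hence $d$ is a cusp metric.
\end{example}

\begin{example}\label{ex:gauss}
Continued fractions identify the full shift with the irrationals in $[0,1]$, and $\sigma$ with $G$. Put $d(x,y)=|\log(1+x)-\log(1+y)|$, which is comparable to $|x-y|$. In the coordinate $\log(1+x)$, the derivative of the branch $x\mapsto1/(a+x)$ has absolute value
\[
\frac{1+x}{(a+x)(a+x+1)}\in\Big[\frac1{(a+1)(a+2)},\frac1{a+1}\Big].
\]
For $x\in[a]$ we have $1/(a+2)\le d(x,0)\le1/a$. So $d$ is a cusp metric with $X=[0,1]$, $*=0$ and $\rho_a=1/(a+1)$. The Lipschitz functions for $d^\alpha$ form the space $C^{0,\alpha}([0,1])$, with an equivalent norm.
\end{example}

The only deep result that we need is the following one, from \cite[Theorem A]{co}.

\begin{theorem}[Contreras]\label{thm:co}
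Let $T$ be a Lipschitz map of a compact metric space $Y$. Suppose that for some $\lambda<1$ every point has a neighbourhood over which $T^{-1}$ consists of boundedly many $\lambda$-Lipschitz branches with disjoint images. Then a typical element of $\Lip(Y)$ has a unique maximizing measure, which is supported on a periodic orbit.
\end{theorem}

\begin{remark}\label{rem:co}
The theorem applies to $\Sigma_F$ with the metric $d_\theta$, and also with any cusp metric $d$. Indeed, a cylinder of length $n$ has $d$-diameter at most $\lambda^nD$, so $d$ induces the product topology on the compact set $\Sigma_F$. The cylinders of length one in $\Sigma_F$ are then at positive distance from each other, and the hypotheses follow from Definition \ref{def:cusp}(a).
\end{remark}

\section{The space of limit measures}

From here to the end of Section \ref{sec:typ} we fix a cusp metric $d$. In this section we describe $X$ and $\Mb$ symbolically. The compactification by an extra symbol is not new, and neither is the idea of Proposition \ref{prop:closure}. See \cite{irv} and its references for the relation with the cylinder topology, and \cite{hjl} for the Gauss map.

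\subsection{The compactification}
Let $\overline\N=\N\cup\{\infty\}$ be the one-point compactification of $\N$, and let $\Sb$ be the closure of $\Sigma$ in the compact space of sequences over $\overline\N$. A \emph{limit word} is a limit of admissible words of the same length. A sequence belongs to $\Sb$ exactly when all its finite subwords are limit words. Let $\Ob$ be the compact space of two-sided sequences with this property.

Finite symbols are isolated in $\overline\N$. Therefore, if $a\in\N$ and both $ua$ and $av$ are limit words, then $uav$ is a limit word. We will use this rule without further comment.

\begin{lemma}
The inclusion $\Sigma\to X$ extends to a continuous surjection $\pi:\Sb\to X$. If $\xi=w\infty\cdots$, then $\pi(\xi)$ depends only on $w$, and it equals $*$ when $w$ is empty.
\end{lemma}

\begin{proof}
Let $x^n\in\Sigma$ converge to $\xi\in\Sb$. If all symbols of $\xi$ are finite, then $\xi\in\Sigma$ and $d(x^n,\xi)\to0$, because cylinders shrink. Otherwise $\xi=w\infty\cdots$ with $w$ a possibly empty word over $\N$. For large $n$ we have $x^n=wy^n$ with $y^n_0\to\infty$. Then $y^n\to*$ by Definition \ref{def:cusp}(b), and $(x^n)_n$ is a Cauchy sequence by (a). Interlacing two such sequences shows that the limit depends only on $w$. Since limits exist along all sequences in the dense set $\Sigma$, they define a continuous extension. Its image is compact and dense, so it is all of $X$.
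\end{proof}

We write $\phi(\xi)$ and $d(\xi,\xi')$ for $\phi(\pi\xi)$ and $d(\pi\xi,\pi\xi')$. A function on $\Sb$ is evaluated at a point of $\Ob$ through its non-negative coordinates. Put $\rho_\infty=0$. By continuity, whenever $w\xi,w\xi',a\xi\in\Sb$ and $a\in\N$,
\begin{equation}\label{eq:contr}
d(w\xi,w\xi')\le\rho_{w_1}\cdots\rho_{w_{|w|}}\,d(\xi,\xi'),\qquad \rho_a/C\le d(a\xi,*)\le r_a .
\end{equation}

\subsection{Limit measures}
For a point $p\in\Sb$ of period $n$ define
\[
\mu_p=\frac1n\sum_{k=0}^{n-1}\delta_{\pi(\sigma^kp)}.
\]
There are countably many such points. If the constant sequence $\overline\infty$ belongs to $\Sb$, it gives the measure $\delta_*$.

\begin{proposition}\label{prop:closure}
We have $\Mb=\pi_*\M(\Sb,\sigma)$.
\end{proposition}

\begin{proof}
The right-hand side is compact and contains $\M(\Sigma,\sigma)$, so it contains $\Mb$. Since $\Mb$ is closed and convex, it remains to show that $\pi_*\nu\in\Mb$ for every ergodic $\nu$.

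Suppose that $\nu$ gives positive mass to a finite symbol $a$. Take a generic point $\xi$ with $\xi_0=a$, and times $n\to\infty$ with $\xi_n=a$. Repeating the word $\xi_0\cdots\xi_{n-1}$ gives periodic points of $\Sb$ whose orbit measures converge to $\nu$. The word $\xi_0\cdots\xi_n$ is a limit of admissible words from $a$ to $a$. So each of these periodic points is a limit of periodic points of $\Sigma$ with the same period, and $\pi_*\nu\in\Mb$.

Otherwise $\nu$ is carried by $\overline\infty$. Then for all $m$ and $N$ there is an admissible word of length $N$ with all letters larger than $m$. By transitivity it extends to an admissible word $iuj$ in which $i,j\le m$ and all letters of $u$ are larger than $m$. Close it up with a word from $j$ to $i$, taken from a finite list that depends only on $m$. In the resulting periodic orbit the symbols up to $m$ have frequency $O_m(1/N)$. Letting $N$ and then $m$ tend to infinity gives $\delta_*\in\Mb$.
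\end{proof}

It follows that $\beta(\phi)$ is the largest integral of $\phi$ over the invariant probability measures on $\Sb$, or equivalently on $\Ob$. By compactness it is attained by an ergodic measure on $\Ob$.

\begin{remark}\label{rem:cyl}
In Example \ref{ex:ultra} the indicator functions of cylinders extend continuously to $X$. Together with the constants they span an algebra that separates points. So weak* convergence on $X$ is convergence on cylinders, and $\Mb$ is the closure considered in \cite{iv}. The mass at $*$ is the mass that escapes. The mass at $\pi(w\infty\cdots)$ measures the failure of countable additivity for the partition $[w]=\bigcup_a[wa]$.
\end{remark}

\section{Maximizing measures are ground states}

We now study the support of a maximizing measure. Fix $\phi\in\Lip(X)$ and put $f=\phi-\beta(\phi)$.

A \emph{context} is a pair $(\eta,x)$, where $x\in\Sb$ begins with a finite symbol $j$, and $\eta$ is a left-infinite sequence which ends in a finite symbol $i$ and whose subwords are limit words. If $iuj$ is a limit word, then $\eta.ux\in\Ob$, where the dot precedes the coordinate zero. Let $\eta^{(m)}$ be the word formed by the last $m$ letters of $\eta$.

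\begin{definition}
Let $u,v$ be non-empty words such that $iuj$ and $ivj$ are limit words. The \emph{gain} from replacing $u$ by $v$ in the context $(\eta,x)$ is
\[
\Delta_\phi(\eta,x;u,v)=S_{|v|}f(vx)-S_{|u|}f(ux)+\sum_{m\ge1}\Big(\phi(\eta^{(m)}vx)-\phi(\eta^{(m)}ux)\Big).
\]
\end{definition}

By \eqref{eq:contr} the $m$-th term of the series is at most $\Lip(\phi)\lambda^md(ux,vx)$ in absolute value. Hence the gain is continuous in $(\eta,x,u)$. It changes sign when $u$ and $v$ are interchanged. If $|u|=|v|$, then $\beta(\phi)$ cancels and the gain is linear in $\phi$.

\begin{lemma}\label{lem:ground}
Let $\nu$ be an ergodic maximizing measure for $\phi$ on $\Ob$, and let $(\eta,x)$ be a context with $\eta.ux\in\supp\nu$. Then $\Delta_\phi(\eta,x;u,v)\le0$ for every non-empty $v$ such that $ivj$ is a limit word.
\end{lemma}

\begin{proof}
Suppose that the gain equals $3\delta>0$. Points near $\eta.ux$ still have the symbols $i$ and $j$ at positions $-1$ and $|u|$, so the word between them can be replaced by $v$. By continuity there are $L>|u|$ and an open neighbourhood $U$ of $\eta.ux$, determined by the coordinates in $[-L,L]$, on which this replacement gains more than $2\delta$. Enlarge $L$ so that $\Lip(\phi)D\sum_{m>L}\lambda^m<\delta$.

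By the ergodic theorem there is $\xi\in\Ob$ that visits $U$ with positive frequency and satisfies $S_Nf(\xi)=o(N)$. Choose visit times $L<t_1<t_2<\cdots$ with $t_{s+1}-t_s>2L$ and $t_s=O(s)$. Fix $R$, and consider the block of $\xi$ in positions $[0,t_R+L]$. Replace by $v$, one after the other, the words of length $|u|$ that start at $t_1,\dots,t_R$.

The windows $[t_s-L,t_s+L]$ are disjoint, so every replacement is made at a point of $U$. It does not change the values of $f$ to the right of the replaced word. Hence it increases the sum of $f$ over the block by the gain, minus the terms of the series that lie to the left of the block. These terms have $m>L$, so the increase is at least $\delta$.

After $R$ steps we have a point $\xi^R\in\Sb$ and a length $N_R$ with
\[
R\le N_R=O(R),\qquad S_{N_R}f(\xi^R)\ge\delta R-o(R).
\]
Any accumulation point of the corresponding empirical measures is an invariant measure on $\Sb$ that gives $f$ a positive integral. This contradicts Proposition \ref{prop:closure}.
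\end{proof}

The symbol $\infty$ erases all dependence on later symbols. This allows orbits to be closed up with no error.

\begin{lemma}\label{lem:reset}
If an ergodic maximizing measure $\nu$ gives positive mass to $\{\omega_0=\infty\}$, then some $\mu_p$ is maximizing.
\end{lemma}

\begin{proof}
This is clear if $\nu$ is carried by $\overline\infty$. Otherwise there is $a\in\N$ such that $E=\{\omega_0=a,\ \omega_1=\infty\}$ has positive measure. For $\omega\in E$ let $n(\omega)$ be its first return time to $E$, and let $p(\omega)\in\Sb$ be obtained by repeating $\omega_0\cdots\omega_{n(\omega)-1}$. The sequences $\omega$ and $p(\omega)$ agree from position $0$ to position $n(\omega)+1$, where both have the symbol $\infty$. Therefore
\[
S_{n(\omega)}f(\omega)=S_{n(\omega)}f(p(\omega))=n(\omega)\int f\,d\mu_{p(\omega)}\le0 .
\]
By Kac's formula the integral of the left-hand side over $E$ is $\int f\,d\nu=0$. So equality holds for some $\omega$.
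\end{proof}

The remaining potentials fall into countably many classes.

\begin{definition}
For $i,j,\ell\in\N$ let $\mathcal A(i,j,\ell)$ be the set of $\phi\in\Lip(X)$ that have an ergodic maximizing measure $\nu$ on $\Ob$ with the following property. For every $m$, some point of $\supp\nu$ contains a word $ia_1\cdots a_\ell j$ with $m<a_k<\infty$ for all $k$.
\end{definition}

\begin{proposition}\label{prop:tri}
Every $\phi\in\Lip(X)$ satisfies at least one of the following.
\begin{enumerate}
\item Some $\mu_p$ is maximizing.
\item $\beta(\phi)=\beta_F(\phi)$ for some connected finite set $F$.
\item $\phi\in\mathcal A(i,j,\ell)$ for some $i,j,\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (a) and (b) fail, and let $\nu$ be an ergodic maximizing measure on $\Ob$. By Lemma \ref{lem:reset}, almost every sequence has only finite symbols. Since (b) fails, infinitely many symbols have positive measure.

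We claim that there are $m$ and $N$ such that no point of $\supp\nu$ has $N$ consecutive symbols larger than $m$. If $\overline\infty\notin\Sb$, this follows from compactness. If $\overline\infty\in\Sb$, then $f(*)<0$ because (a) fails. Choose $c>0$ and $m$ such that $f(\xi)\le-c$ whenever $\xi_0>m$, and such that $\nu(\omega_0\le m)>0$. For each pair $i,j\le m$ fix a non-empty word $v_{ij}$ with $iv_{ij}j$ admissible. Suppose that $iuj$ occurs in a point of $\supp\nu$, with $i,j\le m$ and all letters of $u$ larger than $m$. Lemma \ref{lem:ground} gives
\[
0\ge\Delta_\phi(\eta,x;u,v_{ij})\ge c|u|-|v_{ij}|\sup|f|-\Lip(\phi)D\frac{\lambda}{1-\lambda},
\]
so $|u|$ is bounded. Almost every sequence has symbols at most $m$ infinitely often in both directions. So the claim holds almost everywhere, and since the condition is closed it holds on $\supp\nu$.

Now take points $\omega^n\in\supp\nu$ with only finite symbols, such that $\omega^n_0\to\infty$ and $\omega^n$ converges to a point $\omega$. By the claim, the run of symbols $\infty$ in $\omega$ that contains position zero has some finite length $\ell$. Let $i$ and $j$ be the finite symbols on its two sides. The points $\omega^n$ show that $\phi\in\mathcal A(i,j,\ell)$.
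\end{proof}

\section{Unbounded supports are not typical}

This section contains the main step. We compare a block of large finite symbols with the block $\infty\cdots\infty$, once for a perturbed potential and once for the original one. The two comparisons point in opposite directions.

\begin{proposition}\label{prop:exchange}
Each set $\mathcal A(i,j,\ell)$ is nowhere dense in $\Lip(X)$.
\end{proposition}

\begin{proof}
Suppose that $\phi$ is an interior point of the closure of $\mathcal A=\mathcal A(i,j,\ell)$. Let
\[
h_n(y)=-\min\{d(y,*),1/n\}.
\]
Then $\|h_n\|\le2$ and $h_n\to0$ uniformly. Choose $\epsilon>0$ so that every $\phi+\epsilon h_n$ lies in the closure of $\mathcal A$, and choose
\[
\phi_n=\phi+\epsilon h_n+g_n\in\mathcal A,\qquad\|g_n\|\le1/n .
\]
The potentials $\phi_n$ converge uniformly to $\phi$ and have bounded Lipschitz constants.

By the definition of $\mathcal A$, the support of some ergodic maximizing measure of $\phi_n$ contains a point $\eta_n.u_nx_n$ with the following properties. The sequence $\eta_n$ ends in $i$, the sequence $x_n$ begins with $j$, and $u_n$ consists of $\ell$ finite symbols $a$, each satisfying $a>n$ and $r_a<1/n$. Passing to a subsequence, and keeping the index $n$, we assume that $\eta_n\to\eta$ and $x_n\to x$. The words $u_n$ converge to $e=\infty\cdots\infty$, so $iej$ is a limit word.

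\emph{Step 1 (two inequalities).} Lemma \ref{lem:ground}, applied to $\phi_n$ with $v=e$, gives
\begin{equation}\label{eq:one}
\Delta_{\phi_n}(\eta_n,x_n;e,u_n)\ge0 .
\end{equation}
For any fixed $v$ of length $\ell$ with $ivj$ admissible, the same lemma gives $\Delta_{\phi_n}(\eta_n,x_n;u_n,v)\le0$. Each term of this gain converges as $n\to\infty$, and the series are dominated by a common geometric series. Hence $\Delta_\phi(\eta,x;e,v)\le0$ for every such $v$. In particular, for every $n$,
\begin{equation}\label{eq:two}
\Delta_\phi(\eta,x;e,u_n)\le0 .
\end{equation}

We will compare \eqref{eq:one} and \eqref{eq:two} at the scale
\[
s_n=\sum_{k=0}^{\ell-1}d\big(\sigma^k(u_nx_n),*\big),
\]
which is positive by \eqref{eq:contr}. For $g\in\Lip(X)$ put
\[
t_{n,m}(g)=g(\eta_n^{(m)}u_nx_n)-g(\eta_n^{(m)}ex_n).
\]
Then
\begin{equation}\label{eq:split}
\Delta_g(\eta_n,x_n;e,u_n)=\sum_{k=0}^{\ell-1}\Big(g(\sigma^k(u_nx_n))-g(*)\Big)+\sum_{m\ge1}t_{n,m}(g).
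\end{equation}
By \eqref{eq:contr}, for every letter $b$ of $\eta_n^{(m)}$ we have
\begin{equation}\label{eq:t}
|t_{n,m}(g)|\le\Lip(g)\,\rho_b\,\lambda^{m-1}s_n\le\Lip(g)\,\lambda^ms_n .
\end{equation}
Call $m$ \emph{finite} if all letters of $\eta^{(m)}$ are finite. In that case $\eta_n^{(m)}=\eta^{(m)}$ for large $n$. If $m$ is not finite, then some letter of $\eta_n^{(m)}$ tends to $\infty$, and \eqref{eq:t} gives
\begin{equation}\label{eq:inf}
t_{n,m}(g)=\Lip(g)\,o(s_n),\quad\text{uniformly in }g.
\end{equation}

\emph{Step 2 (the contribution of $\phi$).} We claim that
\begin{equation}\label{eq:phi}
\Delta_\phi(\eta_n,x_n;e,u_n)=\Delta_\phi(\eta,x;e,u_n)+o(s_n).
\end{equation}
For $0\le k<\ell$, let $a$ be the first letter of $\sigma^k(u_nx_n)$. The two inequalities in \eqref{eq:contr} give
\begin{equation}\label{eq:future}
d\big(\sigma^k(u_nx_n),\sigma^k(u_nx)\big)\le\rho_a\,d(x_n,x)\le Cs_n\,d(x_n,x)=o(s_n).
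\end{equation}
So the finite sums in the two gains differ by $o(s_n)$. Let
\[
t'_{n,m}=\phi(\eta^{(m)}u_nx)-\phi(\eta^{(m)}ex)
\]
be the terms of the series in $\Delta_\phi(\eta,x;e,u_n)$. By \eqref{eq:contr} and \eqref{eq:future}, $|t'_{n,m}|\le2\Lip(\phi)\lambda^ms_n$ for large $n$ and all $m$.

If $m$ is finite, then for large $n$ the points $\eta_n^{(m)}ex_n$ and $\eta^{(m)}ex$ have the same image in $X$. Hence $t_{n,m}(\phi)-t'_{n,m}=o(s_n)$ by \eqref{eq:contr} and \eqref{eq:future}. If $m$ is not finite, then $t'_{n,m}=0$, and $t_{n,m}(\phi)=o(s_n)$ by \eqref{eq:inf}. Dividing by $s_n$ and using dominated convergence in $m$, we obtain \eqref{eq:phi}.

\emph{Step 3 (the contribution of the perturbation).} By \eqref{eq:split} and \eqref{eq:t},
\[
|\Delta_{g_n}(\eta_n,x_n;e,u_n)|\le\Lip(g_n)\frac{s_n}{1-\lambda}=o(s_n).
\]
Now take $g=h_n$ in \eqref{eq:split}. The points $\sigma^k(u_nx_n)$, for $k<\ell$, are within $1/n$ of $*$, so the finite sum equals $-s_n$.

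If $m$ is finite, let $b$ be the first letter of $\eta^{(m)}$. For large $n$ both points in $t_{n,m}(h_n)$ begin with $b$, so their distance to $*$ is at least $\rho_b/C>1/n$. Hence $t_{n,m}(h_n)=0$ for large $n$. If $m$ is not finite we use \eqref{eq:inf}. By dominated convergence,
\[
\Delta_{h_n}(\eta_n,x_n;e,u_n)=-s_n+o(s_n).
\]

\emph{Step 4 (conclusion).} The gain in \eqref{eq:one} is linear in the potential. Combining \eqref{eq:one}, \eqref{eq:two}, \eqref{eq:phi} and Step 3,
\[
0\le\Delta_\phi(\eta,x;e,u_n)-\epsilon s_n+o(s_n)\le-\epsilon s_n+o(s_n).
\]
This is false for large $n$.
\end{proof}

\section{The typical maximizing measure}\label{sec:typ}

We can now prove the main theorem. For a periodic point $p\in\Sb$ and a connected finite set $F$, define
\[
\mathcal C_p=\Big\{\phi:\int\phi\,d\mu_p=\beta(\phi)\Big\},\qquad
\mathcal K_F=\{\phi:\beta_F(\phi)=\beta(\phi)\}.
\]
These are closed subsets of $\Lip(X)$, because $\beta$ and $\beta_F$ are $1$-Lipschitz for the supremum norm. There are countably many of them.

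\begin{lemma}\label{lem:baire}
\begin{enumerate}
\item Every non-empty open set $U\subset\mathcal K_F$ meets the interior of $\mathcal C_p$ for some periodic $p\in\Sigma_F$.
\item If $\phi$ is an interior point of $\mathcal C_p$, then $\mu_p$ is its only maximizing measure in $\Mb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lipschitz functions on $\Sigma_F$ extend to bounded Lipschitz functions on $X$. So the restriction map $\Lip(X)\to\Lip(\Sigma_F)$ is onto, and therefore open. By Theorem \ref{thm:co} and Remark \ref{rem:co}, there is a non-empty open set $U'\subset U$ on which $\beta_F$ is attained by periodic orbits. Since $\beta=\beta_F$ on $U'$, the countably many closed sets $\mathcal C_p$ with $p\in\Sigma_F$ cover $U'$. By Baire's theorem one of them has an interior point in $U'$.

(b) Let $\mu$ be maximizing for $\phi$, and let $g\in\Lip(X)$. For all small $t$, of either sign,
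\[
\int(\phi+tg)\,d\mu\le\beta(\phi+tg)=\int(\phi+tg)\,d\mu_p,
\]
with equality at $t=0$. Hence $\int g\,d\mu=\int g\,d\mu_p$, and so $\mu=\mu_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal O$ be the union of the interiors of the sets $\mathcal C_p$. By Lemma \ref{lem:baire}(b) it is enough to show that $\mathcal O$ is dense. Let $U$ be a non-empty open set. By Proposition \ref{prop:tri} it is covered by the sets $\mathcal C_p$, $\mathcal K_F$ and $\mathcal A(i,j,\ell)$. The last ones are nowhere dense by Proposition \ref{prop:exchange}. By Baire's theorem, some $\mathcal C_p$ or some $\mathcal K_F$ has an interior point in $U$. In the first case $U$ meets $\mathcal O$ by definition, and in the second by Lemma \ref{lem:baire}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Apply Theorem \ref{thm:main} to the metric $d^\alpha$ of Example \ref{ex:gauss}. With the convention $G(0)=0$, every rational eventually maps to $0$. So every $G$-invariant probability measure is a convex combination of $\delta_0$ and a measure on the irrationals. Since $\delta_0\in\Mb$, the closure in the statement is $\Mb$.

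If $p$ has only finite symbols, then $\mu_p$ is carried by the orbit of a quadratic irrational. Otherwise a shift of $p$ is a periodic concatenation of words $a_1\cdots a_n\infty$, with $n\ge0$ and $a_k\in\N$. Since $\pi(a_k\cdots a_n\infty\cdots)=[a_k,\dots,a_n]$, the measure $\mu_p$ is a convex combination of measures of the displayed form. Each of them belongs to $\Mb$, so each is maximizing. By uniqueness they all equal $\mu_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:F}]
Suppose that a periodic point $p\in\Sb$ contains both $\infty$ and a finite symbol $a$. One period of $p$ gives a limit word from $a$ to $a$ that contains $\infty$. This word is a limit of infinitely many admissible words from $a$ to $a$ of the same length, which contradicts the $\F$-property. So in Theorem \ref{thm:main} either $p\in\Sigma$, which gives (a), or $\mu_p=\delta_*$.

In the second case, compactness of $\Mb$ and uniqueness show that every sequence as in (b) converges to $\delta_*$. By \eqref{eq:contr} each cylinder is at positive distance from $*$, so its measure tends to zero.
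\end{proof}

Alternative (b) occurs on an open set whenever $\delta_*\in\Mb$: the measure $\delta_*$ maximizes $-d(\cdot,*)+g$ for every $g$ with $\Lip(g)<1$. Without the $\F$-property, a limit that is not countably additive can also be maximizing on an open set.

\begin{example}\label{ex:star}
Take the shift from \cite{iv} whose transitions are $1\to a$ and $a\to1$ for $a\ge2$, with the metric of Example \ref{ex:ultra}. Let $p=1\infty1\infty\cdots$. The measure $\mu_p$ gives mass $1/2$ to the closure of $[1]$ and mass zero to the closure of each $[1a]$.

Let $\phi=-d(\cdot,*)$. For $\mu\in\M(\Sigma,\sigma)$ put $s=\sum_{a\ge2}\rho_a\mu([a])$. Since $\mu([1])=1/2$ and $\mu([1a])=\mu([a])$,
\[
\int\phi\,d\mu=\int\phi\,d\mu_p-s,\qquad\Big|\int g\,d\mu-\int g\,d\mu_p\Big|\le2\Lip(g)\,s .
\]
So $\mu_p$ maximizes $\phi+g$ whenever $\Lip(g)<1/2$, and by Lemma \ref{lem:baire}(b) it is the only maximizer.
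\end{example}

\section{The typical maximizing measure for the standard metric}

In this last section we prove Theorem \ref{thm:std}. The norm on $V_\theta$ is again $\|g\|=\sup|g|+\Lip(g)$. We still exchange blocks that contain large symbols for better ones. The difference is that $V_\theta$ contains the indicator function of $\{x_0\notin F\}$, with norm at most $2$, so that all large symbols can be penalized by the same amount.

Let $\phi:\Sigma\to\R$ be bounded above, with $|\phi(x)-\phi(y)|\le Kd_\theta(x,y)$ whenever $x_0=y_0$. Then $\phi$ is bounded on each cylinder. If $wy,wz\in\Sigma$ and $y,z$ have the same first $k\ge0$ symbols, then
\begin{equation}\label{eq:dist}
|S_{|w|}\phi(wy)-S_{|w|}\phi(wz)|\le\frac{K\theta^{k+1}}{1-\theta}.
\end{equation}
It follows that $\beta(\phi)$ is the supremum of the averages of $\phi$ on periodic orbits. Indeed, by the ergodic decomposition it suffices to consider ergodic measures with finite integral. For such a measure, close up a generic orbit at its returns to the initial symbol and use \eqref{eq:dist} with $k=0$.

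\begin{proposition}\label{prop:std}
For every $\epsilon>0$ there are a connected finite set $E$, a number $\delta>0$ and a potential $\phi'$ with $\|\phi'-\phi\|\le4\epsilon$, such that $\beta(\phi'+g)=\beta_E(\phi'+g)$ for every $g\in V_\theta$ with $\|g\|<\delta$.
\end{proposition}

\begin{proof}
Write $\beta=\beta(\phi)$. Choose $k\ge1$ with $(K+1)\theta^{k+1}/(1-\theta)\le\epsilon/8$, and then a connected finite set $F$ with $\beta_F(\phi)>\beta-\epsilon/(4k)$. For a connected finite set $E\supset F$ and a number $\delta\le\min\{1,\epsilon/(8k)\}$, both to be fixed below, put
\[
\phi_1=\phi-\epsilon1_{\{x_0\notin F\}},\qquad\phi'=\phi_1-\epsilon1_{\{x_0\notin E\}},\qquad\Phi=\phi'+g,\qquad b=\beta_E(\Phi).
\]
The indicator functions depend only on $x_0$. So for $\Phi$, and for this $k$, the difference in \eqref{eq:dist} is at most $\epsilon/8$. We also have $\beta-3\epsilon/(8k)\le b\le\beta+1$, and hence
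\begin{equation}\label{eq:pen}
\Phi-b\le\phi-\beta-\epsilon1_{\{x_0\notin F\}}+\frac{\epsilon}{2k}.
\end{equation}

Call an admissible word of length $k$ written in $F$ a \emph{marker}. A \emph{gap} between markers $P$ and $Q$ is a word $u$ such that $PuQ$ is admissible and no subword of $u$ is a marker. We claim that $E$ and $\delta$ can be chosen with the following property. For every gap $u$ between $P$ and $Q$ that has a letter outside $E$, there is a word $v$ written in $E$, with $PvQ$ admissible, such that
\begin{equation}\label{eq:claim}
S_{k+|v|}(\Phi-b)(Pvy)\ge S_{k+|u|}(\Phi-b)(Puz)+\frac\epsilon4\quad\text{for all }y,z\in[Q].
\end{equation}

\emph{Long gaps.} For each pair of markers fix a word $v_{PQ}$, written in $F$, with $Pv_{PQ}Q$ admissible. For $v=v_{PQ}$ the left-hand side of \eqref{eq:claim} is at least $-K_1$, where $K_1$ does not depend on $E$ or $g$.

The sum of $\phi-\beta$ over one period of the sequence that repeats $PuQv_{QP}$ is non-positive. By \eqref{eq:dist} this gives $S_{k+|u|}(\phi-\beta)(Puz)\le K_2$, where $K_2$ does not depend on $P,Q,u$ or $z$. A gap $u$ has at least $\lfloor|u|/k\rfloor$ letters outside $F$, so \eqref{eq:pen} yields
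\[
S_{k+|u|}(\Phi-b)(Puz)\le K_2+\frac{3\epsilon}2-\frac{\epsilon|u|}{2k}.
\]
Hence there is $L$, independent of $E$ and $g$, such that \eqref{eq:claim} holds with $v=v_{PQ}$ whenever $|u|>L$.

\emph{Short gaps.} Fix a point $y_Q\in[Q]$ for each marker $Q$. For each pair $P,Q$ and each $n\le L$, consider the words $v$ of length $n$ with $PvQ$ admissible. If there are any, select one for which $S_{k+n}\phi_1(Pvy_Q)$ is within $\epsilon/8$ of its supremum over these words. The supremum is finite because $\phi_1$ is bounded above. Let $E$ be a connected finite set that contains $F$ and the letters of the selected words, and require also that $\delta\le\epsilon/(16(k+L))$.

Let $u$ be a gap of length $n\le L$ with a letter outside $E$, and let $v$ be the selected word of length $n$. Then
\begin{align*}
S_{k+n}\Phi(Pvy)&\ge S_{k+n}\phi_1(Pvy_Q)-\frac{3\epsilon}{16}\ge S_{k+n}\phi_1(Puy_Q)-\frac{5\epsilon}{16},\\
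S_{k+n}\Phi(Puz)&\le S_{k+n}\phi_1(Puy_Q)-\epsilon+\frac{3\epsilon}{16}.
\end{align*}
This gives \eqref{eq:claim} and proves the claim.

It remains to show that the sum of $\Phi-b$ over one period of any periodic point is non-positive. If the point contains no marker, then the symbols outside $F$ have frequency at least $1/k$, and we conclude by \eqref{eq:pen}. If it is written in $E$, we conclude by the definition of $b$.

Otherwise it contains a marker and a letter outside $E$. Let $P$ be the last marker before that letter, $Q$ the first marker after it, and $u$ the gap between them. Up to a shift, one period of the point is $Ru$, where $R$ begins with $Q$ and ends with $P$. Write $R=R_0P$, and replace $u$ by the word $v$ from the claim. The sum over $R_0$ changes by at most $\epsilon/8$, by \eqref{eq:dist}. The sum over the rest of the period increases by at least $\epsilon/4$, by \eqref{eq:claim}.

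The new periodic point has a larger sum, still contains a marker, and has fewer letters outside $E$ in its period. After finitely many steps we reach a point of $\Sigma_E$, whose sum is non-positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:std}]
For periodic $p\in\Sigma$ let $\mathcal C_p$ be the closed set of $g\in V_\theta$ such that the orbit of $p$ is maximizing for $\psi+g$. Let $U\subset V_\theta$ be a non-empty open set. Apply Proposition \ref{prop:std} to $\psi+g_0$, with $g_0\in U$ and $\epsilon$ small. We obtain a connected finite set $E$ and a non-empty open subset of $U$ on which $\beta(\psi+g)=\beta_E(\psi+g)$.

The function $\psi$ is Lipschitz on $\Sigma_E$, and the restriction map $V_\theta\to\Lip(\Sigma_E)$ is onto. So the proof of Lemma \ref{lem:baire}(a) shows that $U$ meets the interior of some $\mathcal C_p$. The union of these interiors is therefore open and dense. At an interior point of $\mathcal C_p$, the proof of Lemma \ref{lem:baire}(b) shows that every maximizing measure agrees with the periodic measure of $p$ on all of $V_\theta$. This space contains the indicator functions of cylinders, so the two measures are equal.
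\end{proof}

\end{document}
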